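\documentclass[prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cnb}{C$\nu$B}
\newcommand{\hp}{\hat{\bf p}}
\newcommand{\hz}{\hat{\bf z}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{Mass-Induced and Collective Chiral Oscillations
of Cosmological Relic Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiral oscillation induced by the neutrino mass was proposed to
halve the capture rate of relic neutrinos, and its existence has
since been disputed. We show that it cannot lower the rate,
whichever initial state one adopts. The bound holds for three
Dirac or Majorana flavors with any history of masses and isotropic
potentials. For free propagation in the standard cosmology, the
increase is below $4\times10^{-11}$. A collective chiral oscillation
can lower the rate. If Dirac neutrinos have a chirality-flipping
self-interaction of strength $\epsilon^2G_F$, the weak interaction
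makes the isotropic, CP-symmetric relic gas unstable at order
$\epsilon G_F$. We find an exact nonlinear solution of the
mean-field equations for three arbitrary masses. At fixed density,
one pulse reduces the capture rate of a massless lightest neutrino
by a fraction $1.01\,\epsilon$ for small $\epsilon$, and by exactly
one half for $\epsilon=1$.
\end{abstract}
\maketitle

{\it Introduction} --
Oscillation experiments show that at least two neutrinos are massive.
The mass couples the left-chiral field of the weak interaction to a
right-chiral one. This matters most for the cosmic neutrino background
(\cnb), whose temperature $T_0=0.168$\,meV lies below these masses.
Its capture rate on tritium, the target of PTOLEMY \cite{PTOLEMY},
is conventionally computed from conserved helicity populations
\cite{LLS,RV}.

Ge and Pasquini \cite{GP}, and independently Bittencourt, Bernardini
and Blasone \cite{BBB}, argued that oscillation between the two
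chiralities halves this rate. Field-theory versions of chiral
oscillation followed \cite{QFT}. Smirnov \cite{Smirnov} and Akhmedov
\cite{Akhmedov} then argued that weak interactions do not prepare
chirality eigenstates, so that no such oscillation occurs in vacuum.
Smirnov also found that relic neutrinos acquire their right-chiral
component adiabatically. These arguments concern the initial state.
They do not bound the capture rate when the oscillation is excited,
for example by a rapidly changing mass.

A medium can also rotate neutrino spins \cite{BGN,KRV}. In the Standard
Model (SM), collective effects of this kind vanish with the neutrino
mass \cite{FRS}. The idea that a new interaction can reverse Dirac
helicities through a collective instability is due to Sawyer
\cite{Sawyer}, who studied scalar exchange. Related instabilities
occur for Majorana neutrinos in supernovae \cite{KS}.

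In this paper, we first bound the effect of the mass-induced oscillation
for both initial states in dispute. We then find a collective instability
whose rate is set by the geometric mean of the weak coupling and a new
one, and solve its nonlinear evolution. To our knowledge, the capture
bounds, this growth law and the exact solution are new.

{\it Mass-Induced Chiral Oscillation} --
Take a flat Universe with conformal time $\eta$ and scale factor $a$,
where $a=1$ today. For comoving momentum $k$ and helicity $h=\pm$,
collect the three left- and three right-chiral components of
$a^{3/2}\nu$ into $\psi$. After decoupling, the correlator
$\rho_{\alpha\beta}\equiv\langle\psi_\beta^\dagger\psi_\alpha\rangle$
obeys
\begin{equation}
 i\partial_\eta\rho=[\mathbb H,\rho],\quad
 \mathbb H=\begin{pmatrix}-hk+V_L& aM\\ aM^\dagger& hk+V_R\end{pmatrix}.
\label{eq:H}
\end{equation}
The mass matrix $M$ and the Hermitian potentials $V_{L,R}$ are arbitrary
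functions of time. We only require $M$ to be constant and $V_{L,R}$ to
vanish during detection. For Majorana neutrinos, $\nu_R=\nu_L^c$ and
$M$ is symmetric.

A positive-frequency diagonal element of $\rho$ is the occupation number
$f_{ih}$ of the mass state $i$. By anticommutation, a negative-frequency
element is $1-\bar f_{ih}$, where $\bar f$ counts antiparticles. At
decoupling, the active states have $f=(e^{k/T_0}+1)^{-1}\le1/2$ and the
sterile ones are empty. The eigenvalues of $\rho$, each threefold
degenerate, are then
\begin{equation}
\begin{array}{ll}
 (f,\,1) & \mbox{Dirac},\ h=-,\\
 (0,\,1-f) & \mbox{Dirac},\ h=+,\\
 (f,\,1-f)\quad & \mbox{Majorana},\ h=\pm.
\end{array}
\label{eq:spec}
\end{equation}
Defining the initial particles by chirality \cite{GP,QFT} or by energy
\cite{Smirnov,Akhmedov} changes the eigenvectors of $\rho$, but not its
eigenvalues.

The first entry in each row is the conventional occupation number
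$f^0_h$. It is also the smallest eigenvalue. Since Eq.~(\ref{eq:H}) is
unitary, $\rho-f_h^0$ remains positive semidefinite, and hence
\begin{equation}
 f_{ih}(k)\ \ge\ f^0_h(k)
\label{eq:lower}
\end{equation}
today, for every mass state, helicity and momentum.

For one Dirac flavor with $h=-$, this reduces to Parker's formula for
fermion creation \cite{Parker}, $f_-=f(1-|\beta|^2)+|\beta|^2$. Here
$|\beta|^2$ is the transition probability between the two frequency
branches. A one-particle wave function describes only the loss in the
first term. The same transition creates pairs, and the gain always
covers the loss.

{\it Collective Chiral Oscillation} --
Equation~(\ref{eq:H}) assumes an isotropic medium, which conserves
helicity. The neutrino gas can break this isotropy spontaneously.
Consider Dirac neutrinos with real masses $m_i\ge0$ and the flavor-blind
Hamiltonian density
\begin{equation}
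 \mathcal H=\frac{G_F}{\sqrt2}\left[J_\mu J^\mu
 +\frac{\epsilon^2}{2}\left(K_\mu K^\mu+{\rm h.c.}\right)\right],
\label{eq:int}
\end{equation}
where $J^\mu=\sum_i\nu_{Li}^\dagger\bar\sigma^\mu\nu_{Li}$,
$K^\mu=\sum_i\nu_{Ri}^\dagger\bar\sigma^\mu\nu_{Li}$, and $\epsilon>0$.
The first term is the SM neutral current. The second is the Lorentz
scalar $K_\mu K^\mu=(\bar\nu_R\nu_L)^2-\frac14(\bar\nu_R\sigma^{\mu\nu}
\nu_L)^2$, which mediates $\nu_L\nu_L\to\nu_R\nu_R$.

We treat a homogeneous gas in the usual mean-field approximation
\cite{KRV}, at first without expansion. The number of each mass state is
separately conserved, so no coherence between them develops. Let
${\bf S}_i({\bf p})$ and $\bar{\bf S}_i({\bf p})$ be the rest-frame
polarization vectors of neutrinos and antineutrinos, weighted by
occupation. The relic state has ${\bf S}_i=-f\hp$ and
$\bar{\bf S}_i=f\hp$. Here $f(|{\bf p}|)$ can be any isotropic spectrum.

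Consider one neutrino with velocity ${\bf v}$, Lorentz factor $\gamma$,
and polarization $\bs\zeta=\xi^\dagger\bs\sigma\xi$. Its chiral spinors
$[(E\mp{\bf p}\cdot\bs\sigma)/2E]^{1/2}\xi$ give
\begin{subequations}
\begin{align}
 2\nu_L^\dagger\nu_L&\to1-{\bf v}\cdot\bs\zeta,\qquad
 2\nu_R^\dagger\nu_L\to1/\gamma,\\
 2\nu_L^\dagger\bs\sigma\nu_L&\to B\bs\zeta-{\bf v},\qquad
 B\bs\zeta\equiv\bs\zeta_\parallel+\bs\zeta_\perp/\gamma,\\
 2\nu_R^\dagger\bs\sigma\nu_L&\to\bs\zeta_\perp
 +\bs\zeta_\parallel/\gamma-i{\bf v}\times\bs\zeta,
\label{eq:tensor}
\end{align}
\end{subequations}
where $\parallel$ and $\perp$ refer to $\hp$. For an antineutrino, the
vector current $(1,{\bf v})$ and the tensor (\ref{eq:tensor}) change
sign, while the other terms do not.

We look for CP-symmetric solutions,
$\bar{\bf S}_i({\bf p})={\bf S}_i(-{\bf p})$, which include the relic
state. Only two spin-dependent averages survive,
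$\langle\nu_{Li}^\dagger\bs\sigma\nu_{Li}\rangle={\bf A}_i$ and
$\langle\nu_{Ri}^\dagger\bs\sigma\nu_{Li}\rangle=-i{\bf P}_i$, with
\begin{equation}
 {\bf A}_i=\int_{\bf p}B\,{\bf S}_i,\quad
 {\bf P}_i=\int_{\bf p}{\bf v}\times{\bf S}_i,\quad
 \int_{\bf p}\equiv\int\!\frac{d^3p}{(2\pi)^3}.
\end{equation}
For a $2\times2$ correlator $N=(n^0+{\bf n}\cdot\bs\sigma)/2$, the
exchange contraction is
$-{\rm tr}(\bar\sigma^\mu N\bar\sigma_\mu N)=(n^0)^2-{\bf n}^2$.
It equals the direct contraction and occurs only within one mass state.
The spin-dependent energy density is therefore
\begin{equation}
 \mathcal E=-\frac{G_F}{\sqrt2}\sum_{ij}C_{ij}
 \left({\bf A}_i\cdot{\bf A}_j-\epsilon^2{\bf P}_i\cdot{\bf P}_j\right),
\end{equation}
with $C_{ij}\equiv1+\delta_{ij}$. Each particle has the Hamiltonian
$\bs\Omega\cdot\bs\sigma/2$. Counting neutrinos and antineutrinos,
$\delta\mathcal E=\sum_i\int_{\bf p}\bs\Omega_i\cdot\delta{\bf S}_i$,
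so that
\begin{subequations}
\label{eq:eom}
\begin{align}
 \dot{\bf S}_i&=\bs\Omega_i\times{\bf S}_i,\\
 \bs\Omega_i&=-\sqrt2G_F\sum_jC_{ij}
 \left(B{\bf A}_j-\epsilon^2{\bf P}_j\times{\bf v}\right),
\end{align}
\end{subequations}
where $B$ and ${\bf v}$ belong to the state $i$. Antineutrinos precess
about $\bs\Omega_i(-{\bf p})$, which preserves the CP symmetry.

Near the relic state, $\delta\dot{\bf S}_i=f\,\hp\times\bs\Omega_i$.
Taking the two moments gives the closed system
\begin{equation}
 \begin{pmatrix}\dot{\bf A}_i\\ \dot{\bf P}_i\end{pmatrix}
 =\frac{2\sqrt2}{3}G_FI_i\sum_jC_{ij}
 \begin{pmatrix}\epsilon^2{\bf P}_j\\ {\bf A}_j\end{pmatrix},
\label{eq:lin}
\end{equation}
with $I_i\equiv\int_{\bf p}fv_i/\gamma_i$. The modes with
${\bf A}_i=\epsilon{\bf P}_i$ grow. Let $\lambda$ be the largest
eigenvalue of $\sqrt{I_i}\,C_{ij}\sqrt{I_j}$, which is at least its
largest diagonal element. The fastest mode has the rate
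\begin{equation}
 \kappa=\frac{2\sqrt2}{3}\epsilon G_F\lambda
 \ \ge\ \frac{4\sqrt2}{3}\epsilon G_F\max_iI_i .
\label{eq:kappa}
\end{equation}
The parity-violating SM field ${\bf A}$ generates ${\bf P}$, and the new
interaction feeds ${\bf P}$ back into ${\bf A}$. This is why
$\kappa\propto\epsilon$, while incoherent conversion scales as
$\epsilon^4$. Neither a lepton asymmetry nor an anisotropic background
is needed. For the opposite sign of the new coupling, these modes only
oscillate.

The nonlinear problem can be solved because each spin turns about a
fixed axis. Choose a direction $\hz$, set $\cos\theta=\hz\cdot\hp$, and
define
\begin{equation}
 {\bf u}\equiv B\hz-\epsilon\,\hz\times{\bf v},\quad
 u^2=1-(1-\epsilon^2)v^2\sin^2\theta .
\end{equation}
Rotate every spin of the state $i$ about its own ${\bf u}$ by the angle
$-u\Phi_i(t)$,
\begin{align}
 {\bf S}_i=-f\Big[&\hp\cos(u\Phi_i)
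 -{\bf u}\times\hp\,\frac{\sin(u\Phi_i)}{u}\nonumber\\
 &+{\bf u}\cos\theta\,\frac{1-\cos(u\Phi_i)}{u^2}\Big].
\label{eq:ansatz}
\end{align}
Then $\dot{\bf S}_i=-\dot\Phi_i\,{\bf u}\times{\bf S}_i$. Axial symmetry
gives ${\bf A}_i=A_i\hz$ and ${\bf P}_i=P_i\hz$. The rotation preserves
${\bf u}\cdot{\bf S}_i$, so for every $\Phi_i$
\begin{equation}
 A_i-\epsilon P_i=\int_{\bf p}{\bf u}\cdot{\bf S}_i
 =-\int_{\bf p}f\cos\theta=0 .
\end{equation}
Consequently $\bs\Omega_i=-\sqrt2G_F\sum_jC_{ij}A_j\,{\bf u}$ is indeed
parallel to ${\bf u}$. In $A_i=\int_{\bf p}B\hz\cdot{\bf S}_i$, the first
and last terms of Eq.~(\ref{eq:ansatz}) are odd in $\cos\theta$ and drop
out. The middle term contains
$B\hz\cdot({\bf u}\times\hp)=\epsilon v\sin^2\theta/\gamma$. Hence
Eq.~(\ref{eq:ansatz}) solves Eq.~(\ref{eq:eom}) exactly, for any masses
and any $\epsilon$, provided that
\begin{subequations}
\label{eq:flow}
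\begin{align}
 \dot\Phi_i&=\sqrt2G_F\sum_jC_{ij}A_j(\Phi_j),\\
 A_j(\Phi)&=\epsilon\int_{\bf p}f\,\frac{v_j}{\gamma_j}
 \sin^2\theta\,\frac{\sin(u\Phi)}{u}.
\end{align}
\end{subequations}
At small $\Phi_i$, this reproduces the growing modes of
Eq.~(\ref{eq:lin}). The helicity flip probability is
\begin{equation}
 \mathcal P_i=\frac{1+\hp\cdot{\bf S}_i/f}{2}
 =\left(1-\frac{\cos^2\theta}{u^2}\right)\sin^2\frac{u\Phi_i}{2}.
\label{eq:prob}
\end{equation}
A massless state has $A_i=0$, but it is driven by the massive ones. For
it, Eq.~(\ref{eq:prob}) is a $\nu_L\to\nu_R$ oscillation between two
positive-energy states.

The solution is a pulse. To see this, define
$W\equiv\sum_j\int_0^{\Phi_j}A_j\,d\Phi$. It is bounded because
$u\ge\min(1,\epsilon)$, and it obeys
$\dot W\ge\sqrt2G_F\sum_jA_j^2$. Thus each $A_j^2$ is integrable in time.
Its derivative is bounded, so $A_j\to0$ at late times.

{\it Chiral Evolution of Cosmic Neutrinos} --
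We first bound the mass-induced effect from above in the setting of
Ref.~\cite{GP}, with constant masses and $V_{L,R}=0$. Each mass state
is then a two-level system with frequencies $\pm\omega$, where
$\omega^2=k^2+m^2a^2$. Its energy axis makes the angle
$\vartheta=\arctan(ma/k)$ with the chirality axis.

Let $\chi$ be the angle between the Bloch vector of $\rho$ and the energy
axis, and let the labels $d$ and $0$ denote decoupling and today. Both
initial states have $\chi_d\le\vartheta_d\le ma_d/k$. In the frame that
turns with $\vartheta$, the precession axis is tilted from the energy
axis by $\delta$, with
\begin{equation}
 \tan\delta=\frac{\vartheta'}{2\omega}=XY,\quad
 X\equiv ma',\quad Y\equiv\frac{k}{2\omega^3},
\end{equation}
where a prime denotes $\partial_\eta$. The angle between the Bloch vector
and this tilted axis changes no faster than $|\delta'|$.

For pressure at most one third of the energy density, $a'=a^2H$ never
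decreases, so $X$ rises to $mH_0$. Meanwhile $Y\le1/(2k^2)$ falls. Using
$|\delta'|\le X'Y-XY'$ and integrating by parts,
\begin{align}
 \chi_0-\chi_d&\le\delta_d+\delta_0+\int|\delta'|\,d\eta\nonumber\\
 &\le2X_dY_d+2\int X'Y\,d\eta\le\frac{mH_0}{k^2}.
\end{align}
The two eigenvalues in each row of Eq.~(\ref{eq:spec}) differ by at most
one. Therefore, at every momentum,
\begin{equation}
 f_{ih}-f_h^0\le\sin^2\frac{\chi_0}{2}
 \le\frac{m_i^2a_d^2}{2k^2}
 +\min\left(1,\frac{m_i^2H_0^2}{2k^4}\right).
\label{eq:upper}
\end{equation}

Next we find the outcome of a collective pulse. We take $m_1=0$ and
$0<I_2\le I_3$, as holds for the normal ordering at early times. The
length $u$ is independent of mass and energy in two cases: for
$\epsilon=1$, and for relativistic neutrinos with
$1/\gamma\ll\epsilon\le1$. Then $A_j=\epsilon I_jF(\Phi_j)$, with
\begin{equation}
 F(\Phi)=\int_0^1\!dc\,(1-c^2)\frac{\sin(u\Phi)}{u},
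\end{equation}
and $u^2=c^2+\epsilon^2(1-c^2)$. Let $\Phi_*$ be the first positive zero
of $F$, and suppose that
\begin{equation}
 I_2F(\Phi_*-y)+I_3F(\Phi_*+y)\le0,\quad 0\le y\le\frac{\Phi_*}{3}.
\label{eq:cond}
\end{equation}
Consider the triangle $\Phi_2\le\Phi_3\le2\Phi_2$,
$\Phi_2+\Phi_3\le2\Phi_*$. On its three sides, in this order,
Eq.~(\ref{eq:flow}) gives
\begin{subequations}
\begin{align}
 \dot\Phi_3-\dot\Phi_2&\propto A_3-A_2\ge0,\\
 2\dot\Phi_2-\dot\Phi_3&\propto A_2\ge0,\\
 \dot\Phi_2+\dot\Phi_3&\propto A_2+A_3\le0,
\end{align}
\end{subequations}
so no trajectory leaves it. The first two inequalities also hold for the
linearized flow, which places the fastest mode in the triangle. There
$A_2=A_3=0$ holds only at the origin and at $(\Phi_*,\Phi_*)$, and the
increase of $W$ excludes the origin as an end point. Finally, $A_1=0$
implies $3\dot\Phi_1=\dot\Phi_2+\dot\Phi_3$. The pulse that grows from
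the fastest mode thus ends at
\begin{equation}
 \Phi_2=\Phi_3=\Phi_*,\qquad \Phi_1=\tfrac23\Phi_* .
\end{equation}

For $\epsilon=1$, we have $F=\frac23\sin\Phi$ and $\Phi_*=\pi$, and
Eq.~(\ref{eq:cond}) follows from $I_2\le I_3$. The angular average of
Eq.~(\ref{eq:prob}) is $\frac23\sin^2(\Phi_i/2)$, which gives
\begin{equation}
 \langle\mathcal P_1\rangle=\frac12,\qquad
 \langle\mathcal P_2\rangle=\langle\mathcal P_3\rangle=\frac23 .
\label{eq:one}
\end{equation}
These fractions depend on neither the spectrum nor the two masses.

For $\epsilon\to0$ at fixed $\Phi$, $F$ is positive because
$(1-c^2)/c$ decreases with $c$. For $\Phi\gg1$, the region $c\ll1$
dominates and
\begin{equation}
 F\simeq\int_\epsilon^\infty\frac{\sin(u\Phi)\,du}{\sqrt{u^2-\epsilon^2}}
 =\frac\pi2J_0(\epsilon\Phi).
\end{equation}
Hence $\epsilon\Phi_*=2.405$. On the interval $[1.60,3.21]$, the slope
$-J_0'=J_1$ lies between $0.25$ and $0.59$. So Eq.~(\ref{eq:cond}) holds
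for $I_2/I_3\le0.4$, which includes the physical value
$m_2/m_3\approx0.17$. Equation~(\ref{eq:prob}) gives
$d\langle\mathcal P\rangle/d\Phi=\epsilon^2F/2$, or
$\langle\mathcal P_i\rangle=\frac{\pi\epsilon}{4}
\int_0^{\epsilon\Phi_i}J_0(x)dx$. To leading order in $\epsilon$,
\begin{equation}
 \langle\mathcal P_1\rangle=1.01\,\epsilon,\qquad
 \langle\mathcal P_2\rangle=\langle\mathcal P_3\rangle=1.15\,\epsilon .
\label{eq:small}
\end{equation}
Like the growth rate, the converted fraction scales as the square root
of the new coupling.

We now compare the instability with the expansion. Relativistic thermal
neutrinos have $I_i=m_iT^2/24$. In the radiation era after $e^\pm$
annihilation, $H=4.9\times10^{-28}\,T^2/{\rm eV}$. The ratio of the two
rates is therefore constant,
\begin{equation}
 \frac\kappa H\gtrsim93\,\epsilon\left(\frac{m_3}{0.05\,{\rm eV}}\right).
\end{equation}
At fixed comoving $\delta{\bf S}$, the moments redshift as
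${\bf A}\propto a^{-2}$ and ${\bf P}\propto a^{-3}$. This adds
$2H{\bf A}_i$ and $3H{\bf P}_i$ to the left side of Eq.~(\ref{eq:lin}).
The solution is ${\bf A},{\bf P}\propto a^{q-2}$, and the spin tilt grows
as $a^q$, with
\begin{equation}
 q(q+1)=(\kappa/H)^2 .
\end{equation}

As an estimate, take $\epsilon=0.1$ and a lepton asymmetry no larger than
the baryon asymmetry. Below $T=20$\,keV, the matter potentials \cite{NR}
are much smaller than $\kappa$. From there to $T=1$\,eV, the tilt grows
by about $e^{87}$. A statistical fluctuation among the $\sim10^{65}$
neutrinos in a volume $\kappa^{-3}$ has relative size $e^{-75}$, so it
suffices to reach the nonlinear stage.

Two limitations apply. First, Eq.~(\ref{eq:int}) also produces $\nu_R$ in
collisions. In the notation of Ref.~\cite{LRX}, its single-flavor part
has $|G_S-12G_T|=\sqrt2\epsilon^2G_F$. The $N_{\rm eff}$ limit of
$5.6\times10^{-4}G_F$ found there implies $\epsilon\lesssim0.02$ if the
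Universe was once hotter than about $600$\,MeV. The value $\epsilon=0.1$
needs a reheating temperature well below $50$\,MeV. The value
$\epsilon=1$ is a solvable benchmark, and is excluded if the contact form
holds at MeV temperatures.

Second, Eqs.~(\ref{eq:one}) and (\ref{eq:small}) describe one homogeneous
pulse at fixed density. Expansion and generic seeds can produce domains
and further pulses, whose combined outcome we have not determined. The
gas cannot, however, settle into a stable state by returning to its
initial polarization. Equation~(\ref{eq:lin}) applies to any isotropic
CP-symmetric state with $f\to f_{i-}-f_{i+}$. The matrix $I_iC_{ij}$ is
similar to a real symmetric one, so any $I_i\ne0$ gives a growing mode.
Such a state can be stable only if
$\int_{\bf p}(f_{i-}-f_{i+})v_i/\gamma_i=0$ for every $i$.

{\it Detection of Cosmic Neutrinos} --
Tritium couples to $\nu_{eL}=\sum_iU_{ei}\nu_{Li}$. After summing over
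nuclear spins and electron directions, the electron spectrum is fixed by
the Fourier transform of $\langle\nu_{eL}^\dagger(t)\nu_{eL}(t')\rangle$.
Positive frequencies give capture and negative frequencies give $\beta$
decay. The cross terms, which carry the oscillation at frequency $2E$,
do not accumulate with exposure. Each positive-frequency mode enters with
its left-chiral weight $(1-hv)/2$. This is the rate of Ref.~\cite{LLS},
\begin{equation}
 \Gamma=\bar\sigma N_T\sum_{i,h}|U_{ei}|^2\int_{\bf p}(1-hv_i)f_{ih},
\label{eq:rate}
\end{equation}
for $N_T$ nuclei and the capture cross section $\bar\sigma$ defined
there. The left-chiral weight $1/2$ of a slow neutrino is already
included. Multiplying by it again produces the factor of 2 in
Ref.~\cite{GP}.

All weights in Eq.~(\ref{eq:rate}) are nonnegative, so
Eq.~(\ref{eq:lower}) gives $\Gamma\ge\Gamma_0$, the conventional rate.
For the upper bound, we count neutrinos with momenta below
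$\Lambda\gg T_0$ and integrate Eq.~(\ref{eq:upper}). With
$\Gamma_0\ge\bar\sigma N_Tn_0$ and $n_0=56\,{\rm cm}^{-3}
=4.3\times10^{-13}\,{\rm eV}^3$,
\begin{equation}
 0\le\frac{\Gamma}{\Gamma_0}-1\le
 \frac{m^2a_d^2\Lambda/2+(mH_0)^{3/2}}{\pi^2n_0}<4\times10^{-11}.
\end{equation}
Here the largest mass is $m\le0.1$\,eV, $\Lambda=1$\,eV, and
$a_d^{-1}=6\times10^9$. If the initial particles are energy eigenstates,
the first term is absent and the bound falls below $10^{-39}$.

After a collective pulse, the angle-averaged populations are
$f_{i-}=f(1-\langle\mathcal P_i\rangle)$ and
$f_{i+}=f\langle\mathcal P_i\rangle$. If the neutrinos then stream
freely, each mass state contributes
\begin{equation}
 \frac{\Gamma_i}{\Gamma_{0,i}}
 =1-\frac{2\bar v_i}{1+\bar v_i}\langle\mathcal P_i\rangle ,
\end{equation}
where $\bar v_i$ is its mean speed today. Table~\ref{tab:rate} collects
the results. The pattern is the reverse of that in Ref.~\cite{GP}: the
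relativistic state is depleted, while the slow ones are almost
unaffected. With $|U_{ei}|^2\approx(0.68,0.30,0.02)$ and
$\bar v_i\approx(1,0.06,0.01)$, the total is
$\Gamma/\Gamma_0\approx1-0.84\,\epsilon$ for small $\epsilon$, and $0.59$
for $\epsilon=1$.

\begin{table}[t]
\centering
\begin{tabular}{l|cc}
 & Massless & Nonrelativistic\\
\hline\hline
Prediction of Ref.~\cite{GP} & $1$ & $1/2$\\
Mass-induced, any history & $\ge1$ & $\ge1$\\
Mass-induced, standard & $1$ & $<1+4\times10^{-11}$\\
One pulse, $\epsilon\ll1$ & $1-1.01\epsilon$ & $1-2.3\,\epsilon\bar v$\\
One pulse, $\epsilon=1$ & $1/2$ & $1-4\bar v/3$
\end{tabular}
\caption{Capture rate of one mass state relative to the conventional
prediction. The last two rows are for Dirac neutrinos, with the last
column given to first order in $\bar v$.}
\label{tab:rate}
\end{table}

{\it Conclusions} --
Mass-induced chiral oscillation cannot reduce the {\cnb} capture rate of
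three Dirac or Majorana neutrinos. This holds for either initial state
and for any history of masses and isotropic potentials. A reduction
becomes possible when a chirality-flipping self-interaction acts together
with the weak one. The Dirac relic gas then breaks isotropy and converts
left-handed into right-handed neutrinos, in a pulse that we have solved
exactly for three flavors. For a new coupling at $1\%$ of the weak one,
one pulse removes about $10\%$ of the signal of a massless lightest
neutrino. A full cosmological prediction of this effect requires
following the gas beyond the first pulse.

\end{document}
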